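\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}'}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\dat}{\mathfrak{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Rough PDEs with H\"older coefficients]{Rough partial differential equations with H\"older coefficients: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
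We study the backward Kolmogorov equation and the forward Zakai equation driven by a geometric $\alpha$-H\"older rough path, $1/3<\alpha\le 1/2$. Existing theories require at least $1/\alpha$ derivatives of the coefficients in front of the noise. We prove that $\eta>1/\alpha-3/2$ derivatives suffice when the second order part is uniformly elliptic. Both equations then have unique solutions as rough integral equations, and these depend continuously on the path and have a Feynman--Kac representation. This is half a derivative less than is needed for the characteristics to exist. For $\alpha<1/2$ the threshold cannot be lowered. As an application, the nonlinear filter with correlated noise is a continuous function of the observation rough path for H\"older coefficients of any exponent above $1/2$.
\end{abstract}

\keywords{rough partial differential equations, Zakai equation, robust filtering, regularization by noise, Schauder estimates}
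\subjclass[2020]{60L50, 60H15, 60G35}
\maketitle

\section{Introduction}

Let $X$ be a diffusion on $\R^d$ driven by two noises, a Brownian motion $B$ which is averaged out and a path $W$ which is kept fixed:
\[
dX=b(X)\,dt+\sigma(X)\,dB+\beta_k(X)\,dW^k .
\]
If $W$ is smooth, Feynman--Kac averages over $B$ solve a backward equation, and the weighted law of $X_t$ solves the adjoint forward equation:
\begin{align}
-du_t&=Lu_t\,dt+\Gamma_ku_t\,dW^k_t, & u_T&=g,\label{eq:back}\\
d\rho_t&=L^*\rho_t\,dt+\Gamma_k^*\rho_t\,dW^k_t, & \rho_0&=\mu.\label{eq:for}
\end{align}
Here $L$ has second order part $\frac12\sigma\sigma^T:D^2$, and $\Gamma_k$ has first order part $\beta_k\cdot D$. In filtering, $W$ is the observation and \eqref{eq:for} is the Zakai equation. Observations are not smooth, and Clark \cite{Cl} asked for a version of the filter which is nevertheless a continuous function of them. For correlated noise and several observation channels, such a version exists once $W$ is enhanced to a rough path $\bW$ \cite{CDFO,DOR}. Diehl, Friz and Stannat \cite{DFS} then interpreted \eqref{eq:back} and \eqref{eq:for} as rough integral equations, and proved existence, uniqueness and stability.

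The pathwise theory asks for much smoother coefficients than the It\^o theory, which works with Lipschitz coefficients \cite{Kr}. In \cite{DFS} measure-valued solutions exist for $\beta\in C^3_b$ and are unique for $\beta\in C^6_b$. The subject has since been developed by energy methods \cite{HH}, for semilinear equations \cite{FNS}, and through rough stochastic differential equations \cite{FHL,BFS,BFLZ}. As far as we know, every result on uniqueness or continuity for general $\alpha$-H\"older $\bW$ requires at least $1/\alpha$ derivatives of $\beta$, even when $L$ is the Laplacian. The reason is the characteristic equation $dX=\beta(X)\,d\bW$. Davie \cite{Da} showed that its solutions can be non-unique for $\beta\in C^\eta$ with $\eta<1/\alpha$, and can fail to exist for $\eta<1/\alpha-1$.

We show that for elliptic $L$ neither of these barriers is the true one, and we find the one that is.

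\begin{theorem}\label{thm:main}
Let $\bW$ be a geometric $\alpha$-H\"older rough path, $1/3<\alpha\le1/2$. Let $L$ be uniformly elliptic, with coefficients as in \textup{(H)} below, and let the coefficients of $\Gamma$ be H\"older continuous of order
\begin{equation}\label{eq:threshold}
\eta>\frac1\alpha-\frac32 .
\end{equation}
Then \eqref{eq:back} has a unique solution for every bounded continuous $g$, and \eqref{eq:for} has a unique solution for every finite measure $\mu$. The solutions depend continuously on $\bW$ and on the coefficients, and they have a Feynman--Kac representation.

If $\alpha<1/2$ and $\eta<1/\alpha-3/2$, continuity in $\bW$ can fail, already for $d=1$ and $L=\frac12\partial_x^2$.
\end{theorem}

The precise statements are Theorems \ref{thm:back}, \ref{thm:for} and \ref{thm:sharp}. Lipschitz coefficients satisfy \eqref{eq:threshold} whenever $\alpha>2/5$. For Brownian paths $\alpha$ can be taken close to $1/2$, so every $\eta>1/2$ is admissible. In particular, the filter is robust for such coefficients (Corollary \ref{cor:filter}).

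Here is a heuristic for \eqref{eq:threshold}. The path may cover a distance $r$ in time $r^{1/\alpha}$. A ripple in $\beta$ of wavelength $r$ and height $r^\eta$ can therefore act like a drift of size $r^{\eta+1-1/\alpha}$, that is, like a drift of regularity $\eta+1-1/\alpha$. Davie's two thresholds correspond to a continuous and to a Lipschitz drift. Ours corresponds to regularity $-1/2$, the limit of the classical theory of diffusions with distributional drift \cite{FIR}.

The noise cannot be handled as a perturbation of $L$. At frequency $2^j$ it acts at rate $2^{j/\alpha}$, while $L$ acts at rate $4^j$. This is why semigroup methods such as \cite{GHN} exclude gradient noise. Nor is there a flow with which to transform the noise away. We estimate each Littlewood--Paley block in its own moving frame. The frame follows the first order Euler scheme for the characteristics with step $2^{-j/\alpha}$. These schemes need not converge as $j\to\infty$, and we never compare two of them. In each step the frame cancels the noise up to a relative error $2^{-j(\eta-1/2)}$, and the diffusion forgets the past after $2^{j(1/\alpha-2)}$ steps. The product of these two numbers is small exactly under \eqref{eq:threshold}. The same inequality is what makes the rough integral converge.

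Moving frames are a known tool for equations with supercritical deterministic drift \cite{Si,CMP}. Our control of the remainders in time follows the method of unbounded rough drivers \cite{BG,DGHT}. The counterexample uses the stochastic Stokes drift of \cite{JL}. For equations driven by fractional Brownian motion in the Young regime, regularization of a multiplicative coefficient by an additive perturbation was studied in \cite{GH}. We do not treat $\alpha\le1/3$, and we obtain no explicit modulus of continuity in $\bW$.

\subsection{Notation}

Repeated indices $k,l\in\{1,\dots,d_W\}$ are summed. The operators are
\[
Lf=\tfrac12a:D^2f+b\cdot Df+cf,\qquad \Gamma_kf=\beta_k\cdot Df+\gamma_kf,
\]
with formal adjoints $L^*f=\frac12D^2:(af)-\operatorname{div}(bf)+cf$ and $\Gamma_k^*f=-\operatorname{div}(\beta_kf)+\gamma_kf$.

Let $(\Delta_j)_{j\ge0}$ be Littlewood--Paley blocks, with $\Delta_0$ the low frequency block. For $s\in\R$, let $\C^s$ be the space with norm $\|f\|_s=\sup_j2^{js}\|\Delta_jf\|_\infty$. For non-integer $s>0$ this is the usual H\"older space. We use the following facts \cite[Ch.~2]{BCD}. Bounded sequences in $\C^s$ have subsequences which converge in $\Sp$, locally uniformly if $s>0$, and the norm is lower semicontinuous along them. Moreover,
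\begin{equation}\label{eq:product}
\|hf\|_{s'}\lesssim\|h\|_s\|f\|_{s'}\qquad\text{if }s'\le s\text{ and }s+s'>0 .
\end{equation}
If $h^n$ and $f^n$ are bounded in these two spaces and converge in $\Sp$, then $h^nf^n$ converges in $\Sp$ to the product of the limits. Indeed, each product of two blocks converges locally uniformly, and the tails of Bony's decomposition are uniformly small.

We write $W_{s,t}=W_t-W_s$. A geometric rough path $\bW=(W,\WW)$ on $[0,T]$, with $W_0=0$, satisfies
\[
\WW^{kl}_{s,t}=\WW^{kl}_{s,r}+\WW^{kl}_{r,t}+W^k_{s,r}W^l_{r,t},\qquad \WW^{kl}_{s,t}+\WW^{lk}_{s,t}=W^k_{s,t}W^l_{s,t}.
\]
Its norm $\|\bW\|_\alpha$ is the supremum of $(|W_{s,t}|+|\WW_{s,t}|^{1/2})/|t-s|^\alpha$. We use the sewing lemma \cite[Lemma 4.2]{FH}: if $\Xi$ takes values in a Banach space and
$\|\Xi_{s,t}-\Xi_{s,r}-\Xi_{r,t}\|\le K|t-s|^{\theta}$ for $s\le r\le t$, with $\theta>1$, then the Riemann sums of $\Xi$ over $[s,t]$ converge, and the limit is within $C_\theta K|t-s|^\theta$ of $\Xi_{s,t}$.

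Except in Section \ref{sec:sharp}, the \emph{data} $\dat=(a,b,c,\beta,\gamma,\bW)$ satisfy
\begin{equation}\tag{H}
\begin{gathered}
\alpha\in(\tfrac13,\tfrac12],\qquad\eta>\tfrac1\alpha-\tfrac32,\qquad\zeta>\tfrac12,\qquad a=a^T\ge\lambda I>0,\\
\|a\|_\zeta+\|b\|_{\zeta-1}+\|c\|_{\zeta-1}+\|\beta\|_\eta+\|\gamma\|_\eta+\|\bW\|_\alpha\le M .
\end{gathered}
\end{equation}
We allow $b$ and $c$ to be distributions because It\^o--Stratonovich corrections are of this type. Decreasing the exponents if necessary, we assume $\eta<3/2$ and $\zeta<1$. We put $p=1/\alpha\in[2,3)$. Implicit constants depend only on $d,d_W,\alpha,\eta,\zeta,\lambda,M,T$.

We write $\dat^n\to\dat$ if (H) holds with common constants, the coefficients converge in $\Sp$, and $(W^n,\WW^n)\to(W,\WW)$ uniformly. This is weaker than convergence in the $\alpha$-H\"older rough path metric. Every sequence of data with common constants has a convergent subsequence. Data are \emph{smooth} if the coefficients are in $C_b^\infty$ and $\bW$ is the canonical lift of a smooth path. All data are limits of smooth data, by mollification and \cite[Ch.~2]{FH}.

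\section{The backward equation}

We first recall the classical situation.

\begin{lemma}\label{lem:smooth}
For smooth data let $\sigma=a^{1/2}$, and let
\begin{equation}\label{eq:XZ}
dX=b(X)\,dt+\sigma(X)\,dB+\beta_k(X)\dot W^k\,dt,\qquad dZ=\big(c(X)+\gamma_k(X)\dot W^k\big)\,dt,
\end{equation}
with $(X_s,Z_s)=(x,0)$. Put $P_{s,t}f(x)=\E[f(X_t)e^{Z_t}]$. For initial or terminal data in $C^\infty_b$, equations \eqref{eq:back} and \eqref{eq:for} have unique solutions in $C_b^\infty([0,T]\times\R^d)$. The backward solution is $u_s=P_{s,T}g$. If $\mu$ has a density in $C_c^\infty$, the forward solution is $\rho_t=\mu P_{0,t}$.
\end{lemma}

For general data we use the following notions. The solutions of Lemma \ref{lem:smooth} are clearly of this kind.

\begin{definition}[{\bf regular backward solution}]\label{def:back}
A bounded map $u:[t_0,t_1]\to\C^{3/2}$ is a regular solution of \eqref{eq:back} if, for some $C$ and all $s\le t$ in $[t_0,t_1]$,
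\begin{gather}
\|u_s-u_t-\Gamma_ku_tW^k_{s,t}\|_{-1/2}\le C|t-s|^{2\alpha},\label{eq:ctrl}\\
u_s=u_{t}+\int_s^{t}Lu_r\,dr+\int_s^{t}\Gamma_ku_r\,d\bW^k_r .\notag
\end{gather}
The last integral is the limit in $\Sp$ of the sums $\sum_{[r,r']}(\Gamma_ku_{r'}W^k_{r,r'}+\Gamma_k\Gamma_lu_{r'}\WW^{kl}_{r,r'})$ over partitions of $[s,t]$.
\end{definition}

\begin{definition}[{\bf bounded backward solution}]
A function $u\in C_b([0,T]\times\R^d)$ with $u_T=g$ is a bounded solution of \eqref{eq:back} if it is a regular solution on $[0,t]$ for every $t<T$.
\end{definition}

\begin{remark}
Condition \eqref{eq:ctrl} says that $u$ is controlled by $W$ in the sense of Gubinelli. Lemma \ref{lem:ctrl} shows that it makes the rough integral converge. Since $\eta>1/2$, both $\Gamma_ku\in\C^{1/2}$ and $\Gamma_k\Gamma_lu\in\C^{-1/2}$ are defined by \eqref{eq:product}. A third application of $\Gamma$ is in general not defined.
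\end{remark}

\begin{theorem}\label{thm:back}
Assume \textup{(H)}.
\begin{enumerate}[(i)]
\item {\bf Regular solution.} For $g\in\C^{3/2}$ there is a unique regular solution on $[0,T]$ with $u_T=g$. It satisfies $\sup_t\|u_t\|_{3/2}\lesssim\|g\|_{3/2}$.
\item {\bf Bounded solution.} For $g\in C_b$ there is a unique bounded solution. It is given by $u_s=P_{s,T}g$, for a family of finite positive kernels with $P_{s,t}=P_{s,r}P_{r,t}$, and
\[
\|u_s\|_\infty+(T-s)^{3/4}\|u_s\|_{3/2}\lesssim\|g\|_\infty .
\]
\item {\bf Stability.} If $\dat^n\to\dat$, and $g^n\to g$ boundedly and locally uniformly, then $u^n\to u$ locally uniformly on $[0,T]\times\R^d$. If only the rough path varies and $g$ is uniformly continuous, the convergence is uniform.
\item {\bf Feynman--Kac representation.} Let $\dat^n\to\dat$ be smooth data. The solutions $(X^n,Z^n)$ of \eqref{eq:XZ} converge in law in $C([s,T];\R^{d+1})$. The law of the limit $(X,Z)$ depends only on $\dat$ and $(s,x)$, and $P_{s,t}f(x)=\E[f(X_t)e^{Z_t}]$ for $f\in C_b$.
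\end{enumerate}
\end{theorem}

\begin{remark}
For smooth coefficients, (iii) shows that $u$ is the solution constructed in \cite{DFS}. Part (iv) gives a canonical law for the equation $dX=b\,dt+\sigma\,dB+\beta\,d\bW$, also in the range $\eta<1/\alpha-1$, where $dX=\beta(X)\,d\bW$ may have no solution.
\end{remark}

\begin{proof}
The analytic work is in Proposition \ref{prop:main}, which is proved independently in Section \ref{sec:apriori}. Part (i) is contained in it.

\emph{The kernels.} For $f\in\C^{3/2}$ let $P_{s,t}f$ be the value at time $s$ of the regular solution which equals $f$ at time $t$. Uniqueness gives $P_{s,t}=P_{s,r}P_{r,t}$. By Lemma \ref{lem:smooth} and Proposition \ref{prop:main}(iii), $P_{s,t}$ preserves positivity. Together with Proposition \ref{prop:main}(i), this gives
\begin{equation}\label{eq:Pbounds}
\|P_{s,t}f\|_\infty\le\|P_{s,t}1\|_\infty\|f\|_\infty\lesssim\|f\|_\infty,\qquad \|P_{s,t}f-f\|_\infty\lesssim|t-s|^\alpha\|f\|_{3/2}.
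\end{equation}
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ near the origin, and $\chi=1$ outside the unit ball. Put $\chi_{x,R}=\chi((\cdot-x)/R)$. We claim that
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\ \sup P_{s,t}\chi_{x,R}(x)=0,
\end{equation}
where the supremum is over $s\le t$, $x$, and all data with given constants in (H).

Take any sequence $(s_n,t_n,x_n,\dat^n)$, and $R_n\to\infty$. Translate so that $x_n=0$. Reverse time at $t_n$, as at the start of Section \ref{sec:apriori}, and continue the reversed path as a constant up to time $T$. Along a subsequence the resulting data converge. The functions $\chi_{0,R_n}$ are bounded in $\C^{3/2}$ and tend to $0$ in $\Sp$. By Proposition \ref{prop:main}(iii) the solutions tend to $0$ locally uniformly, which proves \eqref{eq:tight}.

By \eqref{eq:Pbounds}, \eqref{eq:tight} and the Riesz theorem, $f\mapsto P_{s,t}f(x)$ is integration against a finite positive measure. This extends $P_{s,t}$ to $C_b$.

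\emph{Parts (ii) and (iii).} Let $\dat^n$ and $g^n$ be as in (iii). Approximate $g$ on a large ball by some $\tilde g\in C_b^\infty$ with $\|\tilde g\|_\infty\le\|g\|_\infty$. By \eqref{eq:tight}, $P^n_{\cdot,T}(g^n-\tilde g)$ and $P_{\cdot,T}(g-\tilde g)$ are small on a given compact set, for large $n$. Proposition \ref{prop:main}(iii) applies to $\tilde g$. Hence $P^n_{\cdot,T}g^n\to P_{\cdot,T}g$ locally uniformly.

Use this with $\dat^n=\dat$ and smooth $g^n$. It shows that $u=P_{\cdot,T}g$ is continuous. Proposition \ref{prop:main}(ii) and \eqref{eq:Pbounds} give the bound in (ii) for the approximations, and hence for $u$. By Proposition \ref{prop:main}(iii), $u$ is a regular solution on each $[0,t]$ with $t<T$.

If $w$ is the difference of two bounded solutions, then $w_s=P_{s,t}w_t$ for $t<T$, by (i). As $t\uparrow T$, $w_t\to0$ boundedly and locally uniformly. So $w_s=0$ by \eqref{eq:tight}.

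For the last assertion of (iii) we may assume $g\in\C^{3/2}$, by \eqref{eq:Pbounds}. Given points $x_n$, translate the coefficients and $g$ by $x_n$, and pass to a subsequence along which they converge. The translates of $u^n$ and of $u$ then converge locally uniformly to the same solution. Hence $\sup_t|u^n_t(x_n)-u_t(x_n)|\to0$.

\emph{Part (iv).} Let $B^0$ be a further independent Brownian motion, started at time $s$. The process $(X^n,Z^n+B^0)$ is a diffusion in $\R^{d+1}$. Its data have diffusion matrix $\operatorname{diag}(a^n,1)$, drift $(b^n,c^n)$, noise fields $(\beta^n_k,\gamma^n_k)$, and no zero order terms. They satisfy (H) and converge. By (iii), the finite-dimensional distributions converge, and the limit depends only on $\dat$ and $(s,x)$.

Apply the second bound in \eqref{eq:Pbounds} to $\chi_{y,\delta}$ in $\R^{d+1}$. It shows that, from any point $y$ and at any time, the probability of a displacement larger than $\delta$ after time $h$ is at most $C_\delta h^\alpha$. By the strong Markov property, Aldous' tightness criterion \cite{Al} holds. Since the paths are continuous, we get convergence in law in $C([s,T];\R^{d+1})$.

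It follows that $(X^n,Z^n)$ is tight. Its limit is unique, because the characteristic functions of $B^0$ do not vanish. Finally, $\E e^{2Z^n_t}\lesssim1$ by \eqref{eq:Pbounds} for the data with $(2c^n,2\gamma^n)$ in place of $(c^n,\gamma^n)$. So we can pass to the limit in Lemma \ref{lem:smooth}.
\end{proof}

\section{The forward equation}

Measures are nonnegative and finite, and we identify them with their densities when these exist.

\begin{definition}[{\bf regular forward solution}]\label{def:for}
A bounded map $\rho:[t_0,t_1]\to\C^{1/2}$ is a regular solution of \eqref{eq:for} if, for some $C$ and all $s\le t$ in $[t_0,t_1]$,
\begin{gather*}
\|\rho_t-\rho_s-\Gamma^*_k\rho_sW^k_{s,t}\|_{-3/2}\le C|t-s|^{2\alpha},\\
\rho_t=\rho_s+\int_s^tL^*\rho_r\,dr+\int_s^t\Gamma_k^*\rho_r\,d\bW^k_r .
\end{gather*}
The last integral is the limit in $\Sp$ of the sums $\sum_{[r,r']}(\Gamma^*_k\rho_rW^k_{r,r'}+\Gamma^*_l\Gamma^*_k\rho_r\WW^{kl}_{r,r'})$.
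\end{definition}

\begin{definition}[{\bf measure-valued forward solution}]
A weakly continuous path of measures $(\rho_t)_{t\le T}$ with $\rho_0=\mu$ is a measure-valued solution of \eqref{eq:for} if it is a regular solution on $[s,T]$ for every $s>0$.
\end{definition}

\begin{theorem}\label{thm:for}
Assume \textup{(H)}.
\begin{enumerate}[(i)]
\item {\bf Regular solution.} For $\rho_0\in\C^{1/2}$ there is a unique regular solution on $[0,T]$. It satisfies $\sup_t\|\rho_t\|_{1/2}\lesssim\|\rho_0\|_{1/2}$.
\item {\bf Measure-valued solution.} For every measure $\mu$ there is a unique measure-valued solution. It is $\rho_t=\mu P_{0,t}$, and
\[
\|\rho_t\|_{1/2}\lesssim t^{-(2d+1)/4}\mu(\R^d).
\]
In particular, $\rho_t(u_t)$ is constant in $t$ for every bounded backward solution $u$.
\item {\bf Stability.} If $\dat^n\to\dat$ and $\mu^n\to\mu$ weakly, then $\rho^n_t\to\rho_t$ in total variation for every $t>0$.
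\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is contained in Proposition \ref{prop:main}. Put $\rho_t=\mu P_{0,t}$. By \eqref{eq:Pbounds}, this path has mass $\lesssim\mu(\R^d)$ and is weakly continuous. By Theorem \ref{thm:back}(iii),
\begin{equation}\label{eq:weakconv}
\mu^nP^n_{0,t}\to\mu P_{0,t}\quad\text{weakly, whenever }\dat^n\to\dat\text{ and }\mu^n\to\mu\text{ weakly}.
\end{equation}

Choose $\dat^n$ smooth and $\mu^n\in C_c^\infty$. Then $\mu^nP^n_{0,\cdot}$ is a regular solution. The $\C^{-d}$-norm of a measure is bounded by a multiple of its mass. So Proposition \ref{prop:main}(ii) gives the bound in (ii), first for the approximations and then for $\rho$. By Proposition \ref{prop:main}(iii), $\rho$ is a regular solution on $[s,T]$ for every $s>0$. If $\mu\in\C^{1/2}$, we can choose $\mu^n$ bounded in $\C^{1/2}$, and then $s=0$ is allowed.

Let $\tilde\rho$ be any measure-valued solution. The last observation, applied from time $s>0$, and (i) give $\tilde\rho_t(f)=\tilde\rho_s(P_{s,t}f)$. For $f\in\C^{3/2}$ we have $P_{s,t}f\to P_{0,t}f$ uniformly as $s\downarrow0$, by \eqref{eq:Pbounds}. Hence $\tilde\rho_t=\mu P_{0,t}$.

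In (iii), the densities $\rho^n_t$ are bounded in $\C^{1/2}$. By \eqref{eq:weakconv} they converge locally uniformly, and their masses converge. Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

We apply this to the filtering model
\[
dX=b_0(X)\,dt+\sigma(X)\,dB+\beta_k(X)\,dV^k,\qquad dY=h(X)\,dt+dV,\qquad Y_0=0 .
\]
Here $B$ and $V$ are independent Brownian motions, and $X_0$ is independent of them, with law $\mu$. Assume that $a=\sigma\sigma^T\ge\lambda I$, that $b_0\in C_b$, and that $a,\beta,h\in\C^\eta$ for some $\eta>1/2$. Then $(X,Y)$ is a uniformly elliptic diffusion with bounded continuous coefficients, so its law is well defined \cite{SV}. The Stratonovich form of the Zakai equation is \eqref{eq:for} with
\[
\gamma=h,\qquad b=b_0-h_k\beta_k-\tfrac12(\beta_k\cdot D)\beta_k,\qquad c=-\tfrac12\big(|h|^2+\beta_k\cdot Dh_k\big).
\]
By \eqref{eq:product}, these coefficients satisfy (H) with $\zeta=\min(\eta,3/4)$, for every $\alpha\in(1/3,1/2)$ close enough to $1/2$ that \eqref{eq:threshold} holds.

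\begin{corollary}[Robust filter]\label{cor:filter}
For such $\alpha$ and $t>0$, the map $\bW\mapsto\pi_t^{\bW}=\rho^{\bW}_t/\rho^{\bW}_t(1)$ is continuous from geometric $\alpha$-H\"older rough paths to probability measures with the total variation norm. If $\mathbf Y$ is the Stratonovich lift of $Y$, then $\pi^{\mathbf Y}_t$ is the conditional law of $X_t$ given $(Y_s)_{s\le t}$.
\end{corollary}

\begin{proof}
By \eqref{eq:Pbounds}, $P_{s,s'}1\ge1/2$ when $s'-s$ is small. Hence $\rho_t^{\bW}(1)>0$, and continuity follows from Theorem \ref{thm:for}(iii).

Let $\mathbf V$ be the Stratonovich lift of the Brownian motion $V$. For smooth coefficients, $\rho^{\mathbf V}_t$ is the unnormalized filter under the reference measure \cite{CDFO,DOR}. That is, for $f\in C_b$ and every bounded continuous function $F$ of the path on $[0,t]$,
\begin{equation}\label{eq:KS}
\E[F(Y)f(X_t)]=\E[F(V)\rho_t^{\mathbf V}(f)],\qquad \E[\rho^{\mathbf V}_t(1)^2]\le e^{t\|h\|_\infty^2}.
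\end{equation}
In the general case, mollify $a,b_0,\beta,h$. The left side of the identity converges, by the stability of well-posed martingale problems under locally uniform convergence of the coefficients \cite[Theorem 11.1.4]{SV}. The corresponding data converge in our sense for almost every path $V$. So the right side converges, by Theorem \ref{thm:for}(iii) and the moment bound. Thus \eqref{eq:KS} holds in general. Taking $f=1$ identifies the density of the law of $Y$, and Bayes' formula gives the claim.
\end{proof}

\section{The a priori estimate}\label{sec:apriori}

We treat both equations at once. In the forward case put $\iota=0$ and $(\cL,G_k,v_t)=(L^*,\Gamma_k^*,\rho_t)$. In the backward case put $\iota=1$ and $(\cL,G_k,v_t)=(L,\Gamma_k,u_{T-t})$. In the backward case we also replace $\bW$ by the geometric rough path whose levels over $[s,t]$ are $W^k_{T-t,T-s}$ and $\WW^{lk}_{T-t,T-s}$. Write
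\[
|f|_s=\|f\|_{s+\iota},\qquad [f]_j=2^{j(1/2+\iota)}\|\Delta_jf\|_\infty,
\]
so that $|f|_{1/2-n}=\sup_j2^{-jn}[f]_j$. In both cases \eqref{eq:product} gives
\begin{equation}\label{eq:mapping}
|G_kf|_{s-1}\lesssim|f|_s\quad(|s|<\eta),\qquad|\cL f|_{s-2}\lesssim|f|_s\quad(1-\zeta<s\le\tfrac12).
\end{equation}
Put
\[
v_{s,t}=v_t-v_s,\qquad v^\sharp_{s,t}=v_{s,t}-G_kv_sW^k_{s,t},\qquad\Xi_{s,t}=G_kv_sW^k_{s,t}+G_lG_kv_s\WW^{kl}_{s,t}.
\]
We call $v$ \emph{controlled} on an interval if
\[
N=\sup_t|v_t|_{1/2}<\infty\quad\text{and}\quad H=\sup_{s<t}\frac{|v^\sharp_{s,t}|_{-3/2}}{|t-s|^{2\alpha}}<\infty .
\]
Definitions \ref{def:back} and \ref{def:for} both say that $v$ is controlled and that $v_{s,t}=\int_s^t\cL v\,dr+\int_s^tG_kv\,d\bW^k$, the last term being the limit of the Riemann sums of $\Xi$.

\begin{proposition}\label{prop:main}
Assume \textup{(H)}, and let $v$ be a regular solution on $[0,T]$.
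\begin{enumerate}[(i)]
\item We have $\sup_t|v_t|_{1/2}\lesssim|v_0|_{1/2}$ and $|v_{s,t}|_{-1/2}\lesssim|t-s|^\alpha|v_0|_{1/2}$.
\item For $n\in\{0,d\}$ and $q=(1/2+\iota+n)/2$, we have $|v_t|_{1/2}\lesssim t^{-q}\sup_r\|v_r\|_{-n}$.
\end{enumerate}
Moreover:
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item Every $v_0\in\C^{1/2+\iota}$ is the initial value of exactly one regular solution. If $\dat^n\to\dat$, and $v_0^n\to v_0$ in $\Sp$ with $|v^n_0|_{1/2}$ bounded, then $v^n\to v$ locally uniformly on $[0,T]\times\R^d$.
\end{enumerate}
\end{proposition}

The proof needs two lemmas, each of which uses \eqref{eq:threshold}. Fix
\[
m\in(p,\eta+\tfrac32),\qquad\text{so that }2<m<3\text{ and }m\alpha>1 .
\]

\begin{lemma}\label{lem:ctrl}
If $v$ is controlled, then
\begin{equation}\label{eq:incr}
\begin{aligned}
|v_{s,t}|_{1/2-n}&\lesssim(N+H)|t-s|^{n\alpha}&&(0\le n\le1),\\
|v^\sharp_{s,t}|_{1/2-n}&\lesssim(N+H)|t-s|^{n\alpha}&&(1\le n\le2).
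\end{aligned}
\end{equation}
The rough integral exists, and
\begin{equation}\label{eq:sew}
\Big|\int_s^tG_kv\,d\bW^k-\Xi_{s,t}\Big|_{1/2-m}\lesssim(N+H)|t-s|^{m\alpha}.
\end{equation}
If $v$ is a regular solution, then $H\lesssim N$.
\end{lemma}

\begin{proof}
Put $z=2^j|t-s|^\alpha$. By \eqref{eq:mapping},
\[
[v_{s,t}]_j\lesssim\min(N,Nz+Hz^2)\lesssim(N+H)\min(1,z).
\]
Consequently $[v^\sharp_{s,t}]_j\lesssim(N+H)\min(z,z^2)$. This proves \eqref{eq:incr}. In particular, $v$ is continuous in $|\cdot|_s$ for $s<1/2$, so $\int\cL v\,dr$ is a Riemann integral.

Chen's relation gives
\[
\Xi_{s,t}-\Xi_{s,r}-\Xi_{r,t}=-G_lv^\sharp_{s,r}W^l_{r,t}-G_lG_kv_{s,r}\WW^{kl}_{r,t}.
\]
Use \eqref{eq:incr} with $n=m-1$ in the first term and with $n=m-2$ in the second. The operators $G$ then act on spaces of index $3/2-m$ and $5/2-m$. Both indices lie in $(-\eta,\eta)$, so \eqref{eq:mapping} applies. The $|\cdot|_{1/2-m}$-norm of the right side is therefore $\lesssim(N+H)|t-s|^{m\alpha}$, and the sewing lemma gives \eqref{eq:sew}.

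Let $v$ be a regular solution. Since $4^j|t-s|\lesssim z^2$, the equation and \eqref{eq:sew} give
\[
[v^\sharp_{s,t}]_j\lesssim Nz^2+(N+H)z^m .
\]
We also have the trivial bound $[v^\sharp_{s,t}]_j\lesssim N(1+z)$. Let $\delta\in(0,1)$, and use the first bound for $z\le\delta$ and the second for $z>\delta$. This yields $H\le C\delta^{-2}N+C\delta^{m-2}H$. As $H$ is finite, a small choice of $\delta$ gives $H\lesssim N$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
There are $c_0,\varepsilon>0$ such that every regular solution on $[t_0,t_1]$ satisfies, for all $j\ge1$,
\[
[v_{t_1}]_j\lesssim e^{-c_04^j(t_1-t_0)}|v_{t_0}|_{1/2}+2^{-j\varepsilon}N,\qquad N=\sup_{t_0\le t\le t_1}|v_t|_{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $j\ge1$ and $x\in\R^d$. We estimate $\Delta_jv_{t_1}(x)$.

\emph{Step 1: the moving test function.} Let $\varphi_j$ be the convolution kernel of $\Delta_j$. Put
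\[
\cL_x=\tfrac12a(x):D^2,\qquad\psi_r=e^{(t_1-r)\cL_x}\varphi_j .
\]
The Fourier transform of $\psi_r$, rescaled by $2^j$, is supported in a fixed annulus. There, each of its derivatives is $O(e^{-c_04^j(t_1-r)})$. In the weighted $L^1$-norm \eqref{eq:weight} of the Appendix, this gives
\begin{equation}\label{eq:heat}
\|\psi_r\|_{(j)}\lesssim e^{-c_04^j(t_1-r)} .
\end{equation}

Let $r_i=\max(t_1-i2^{-jp},t_0)$ and $I_i=[r_{i+1},r_i]$. Define a path $(x_r)$ backwards from $x_{t_1}=x$ by
\[
x_r=x_{r_i}+(2\iota-1)\beta_k(x_{r_i})W^k_{r,r_i}\qquad(r\in I_i).
\]
Then
\begin{equation}\label{eq:wander}
|x_r-x_{r_i}|\lesssim2^{-j}\quad(r\in I_i),\qquad|x_r-x|\lesssim2^{-j}+2^{j(p-1)}(t_1-r).
\end{equation}
Define linear functionals by $\Lambda_rf=(\psi_r*f)(x_r)$. We have $\Lambda_{t_1}v_{t_1}=\Delta_jv_{t_1}(x)$, and
\begin{equation}\label{eq:initial}
|\Lambda_{t_0}v_{t_0}|\lesssim2^{-j(1/2+\iota)}e^{-c_04^j(t_1-t_0)}|v_{t_0}|_{1/2}.
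\end{equation}

\emph{Step 2: the equation on one step.} Fix a step $I_i$ and put $y=x_{r_i}$. Let
\[
D_k=(2\iota-1)\beta_k(y)\cdot D,\qquad R_k=G_k-D_k .
\]
The $D_k$ have constant coefficients. For $r\le r'$ in $I_i$, write $\tau=r'-r$, $W=W_{r,r'}$ and $\WW=\WW_{r,r'}$. Taylor's formula gives
\[
\Lambda_{r'}=\Lambda_r\big(1-D_kW^k+\tfrac12D_kD_lW^kW^l-\tau\cL_x\big)+O(\tau^{3\alpha})
\]
as functionals on each $\C^s$. Only here and in the next display do we allow constants to depend on $j$.

Apply this expansion to $v_{r'}=v_r+\int_r^{r'}\cL v+\Xi_{r,r'}+O(\tau^{m\alpha})$, and use $W^kW^l=\WW^{kl}+\WW^{lk}$. We obtain, uniformly in $r$,
\[
\Lambda_{r'}v_{r'}-\Lambda_rv_r=\int_r^{r'}\Lambda_s(\cL-\cL_x)v_s\,ds+Y^l_rW^l+Y^{kl}_r\WW^{kl}+o(\tau),
\]
where
\[
Y^l_r=\Lambda_rR_lv_r,\qquad Y^{kl}_r=\Lambda_r(R_lG_k-D_kR_l)v_r .
\]
Summing over fine partitions of $I_i$ gives
\begin{equation}\label{eq:onestep}
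\Lambda_{r_i}v_{r_i}-\Lambda_{r_{i+1}}v_{r_{i+1}}=\int_{I_i}\Lambda_s(\cL-\cL_x)v_s\,ds+\int_{I_i}Y^l\,d\bW^l .
\end{equation}
The last term is the limit of the Riemann sums of $Y^lW^l+Y^{kl}\WW^{kl}$. The point of the construction is that $Y^l$ and $Y^{kl}$ contain a factor $R_l$, with only constant coefficient operators to its left.

\emph{Step 3: the rough integral on one step.} Put
\[
Q_i=2^{-j(1/2+\iota)}\,2^{-j(\eta-1/2)}\,e^{-c_04^j(t_1-r_i)} .
\]
Call a functional $\Lambda$ admissible if $\Lambda f=(\psi_s*f)(x')$, where $s\in I_i$ and $x'$ lies in the convex hull of $\{x_r:r\in I_i\}$. By \eqref{eq:heat}, \eqref{eq:wander} and Corollary \ref{cor:comm}, every admissible $\Lambda$ satisfies
\begin{equation}\label{eq:K}
|\Lambda\partial^\kappa R_lf|\lesssim Q_i\,2^{j(|\kappa|+1+n)}|f|_{1/2-n}\qquad(0\le n\le m-1,\ |\kappa|\le3).
\end{equation}
Here we used that $1/2-n\ge3/2-m>-\eta$. In particular,
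\[
|Y^l_r|\lesssim2^jQ_iN,\qquad|Y^{kl}_r|\lesssim4^jQ_iN .
\]

Let $z=2^j\tau^\alpha$. Then $z\le1$ and $4^j\tau\le z^2$. By Taylor's formula with integral remainder, $\Lambda_{r'}-\Lambda_r$ is a sum of averages of admissible functionals composed with $-\tau\cL_x$ or with $-D_kW^k$. So it satisfies \eqref{eq:K}, for $|\kappa|\le1$, with an additional factor $z$. In the same way, $\Lambda_{r'}-\Lambda_r+\Lambda_rD_kW^k$ satisfies \eqref{eq:K}, for $\kappa=0$, with an additional factor $z^2$. Now
\begin{align*}
Y^l_{r'}-Y^l_r-Y^{kl}_rW^k&=\Lambda_{r'}R_lv^\sharp_{r,r'}+(\Lambda_{r'}-\Lambda_r)R_lG_kv_rW^k+(\Lambda_{r'}-\Lambda_r+\Lambda_rD_kW^k)R_lv_r,\\
Y^{kl}_{r'}-Y^{kl}_r&=\Lambda_{r'}(R_lG_k-D_kR_l)v_{r,r'}+(\Lambda_{r'}-\Lambda_r)(R_lG_k-D_kR_l)v_r .
\end{align*}
We estimate $v^\sharp_{r,r'}$ by \eqref{eq:incr} with $n=m-1$, and $v_{r,r'}$ by \eqref{eq:incr} with $n=m-2$. Recall that $H\lesssim N$. With \eqref{eq:mapping} and \eqref{eq:K} we get
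\begin{align*}
|Y^l_{r'}-Y^l_r-Y^{kl}_rW^k|&\lesssim2^jQ_iN(z^{m-1}+z^2)\lesssim2^jQ_iNz^{m-1},\\
|Y^{kl}_{r'}-Y^{kl}_r|&\lesssim4^jQ_iN(z^{m-2}+z)\lesssim4^jQ_iNz^{m-2}.
\end{align*}
So the sewing lemma applies to $Y^lW^l+Y^{kl}\WW^{kl}$, with $\theta=m\alpha$ and $K\lesssim2^{jm}Q_iN$. Since $2^j|I_i|^\alpha\le1$, we conclude that
\[
\Big|\int_{I_i}Y^l\,d\bW^l\Big|\lesssim Q_iN .
\]

\emph{Step 4: summation.} Because $p\ge2$, we have $\sum_{i\ge0}e^{-c_0i2^{j(2-p)}}\lesssim2^{j(p-2)}$. The rough integrals in \eqref{eq:onestep} therefore sum to at most a constant times
\[
2^{-j(1/2+\iota)}\,2^{-j(\eta+3/2-p)}N .
\]
By Corollary \ref{cor:comm}, \eqref{eq:heat} and \eqref{eq:wander}, the time integrals sum to at most a constant times
\[
2^{j(3/2-\iota)}N\int_0^\infty e^{-c_04^js}\big(2^{-j}+2^{j(p-1)}s\big)^{\zeta-1/2}ds\lesssim2^{-j(1/2+\iota)}\,2^{-j(3-p)(\zeta-1/2)}N .
\]
Together with \eqref{eq:initial}, this proves the lemma with
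\[
\varepsilon=\min\big(\eta+\tfrac32-p,\ (3-p)(\zeta-\tfrac12)\big)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
(i) Let $N$ be the supremum of $|v_t|_{1/2}$ over an interval $[t_0,t_0+\tau]$, and let $t$ lie in that interval. By Lemma \ref{lem:key}, there is $J\ge1$ such that
\[
[v_t]_j\le C|v_{t_0}|_{1/2}+N/2\qquad(j\ge J).
\]
By Lemma \ref{lem:ctrl},
\[
[v_t]_j\le|v_{t_0}|_{1/2}+C2^J\tau^\alpha N\qquad(j<J).
\]
Choose $\tau$ with $C2^J\tau^\alpha\le1/2$. Then $N\lesssim|v_{t_0}|_{1/2}$, and iteration gives the first bound. The second follows from Lemma \ref{lem:ctrl}.

(ii) The number $S=\sup_tt^q|v_t|_{1/2}$ is finite. Apply Lemma \ref{lem:key} on $[t/2,t]$. For $j\ge1$ it gives
\[
t^q[v_t]_j\le C\big(e^{-c_04^jt/2}+2^{-j\varepsilon}\big)S .
\]
Since $t\le T$, there is a constant $K>T$ such that the right side is at most $S/2$ whenever $4^jt\ge K$. If $4^jt<K$, then
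\[
t^q[v_t]_j\le(4^jt)^q\|v_t\|_{-n}\le K^q\|v_t\|_{-n}.
\]
Hence $S\le K^q\sup_r\|v_r\|_{-n}$.

(iii) Regular solutions form a vector space, so (i) gives uniqueness. Let $v^n$ be regular solutions for $\dat^n\to\dat$, with initial values as in the statement. By (i) and interpolation, they are uniformly bounded and equicontinuous on $[0,T]\times\R^d$. So a subsequence converges locally uniformly to some $v$, with $\sup_t|v_t|_{1/2}<\infty$.

By the continuity of products noted after \eqref{eq:product}, the distributions $G^n_kv^n_s$, $G^n_lG^n_kv^n_s$ and $\cL^nv^n_s$ converge in $\Sp$ to $G_kv_s$, $G_lG_kv_s$ and $\cL v_s$. They are bounded by \eqref{eq:mapping}. The bounds of Lemma \ref{lem:ctrl} are uniform in $n$ and pass to the limit. Thus $v$ is controlled, and
\[
\Big|v_{s,t}-\int_s^t\cL v\,dr-\Xi_{s,t}\Big|_{1/2-m}\le C|t-s|^{m\alpha}.
\]
Since $m\alpha>1$, $v$ is a regular solution for $\dat$. By uniqueness the whole sequence converges. Existence follows by taking smooth $\dat^n$ and $v^n_0$, for which Lemma \ref{lem:smooth} provides the solutions.
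\end{proof}

\section{Optimality of the threshold}\label{sec:sharp}

In this section $d=1$, $d_W=2$, $T=1$, $L=\frac12\partial_x^2$, $\gamma=0$, $\beta_1=1$ and $g(x)=\sin x$. For $W=0$ and any $\beta_2$, the solution satisfies $u_0(x)=e^{-1/2}\sin x$.

\begin{theorem}\label{thm:sharp}
Let $2<q<3$. There are smooth paths $W^n$, whose canonical lifts satisfy
\begin{equation}\label{eq:Wn}
|W^n_{s,t}|+|\WW^n_{s,t}|^{1/2}\le C\min\big(2^{-n},|t-s|^{1/q}\big),
\end{equation}
and a number $\bar v\in(-1,0)$, with the following properties.
\begin{enumerate}[(i)]
\item There are $\beta_2^n\in C^\infty_b$, bounded in $\C^{q-3/2}$ and tending to $0$ uniformly, such that the classical solutions for $(\beta_2^n,W^n)$ satisfy $u^n_0(x)\to e^{-1/2}\sin(x+\bar v)$ uniformly in $x$.
\item There is a fixed $\beta_2\in\C^{q-3/2}$ such that the classical solutions for $(\beta_2,W^n)$ do not converge uniformly to the solution for $W=0$.
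\end{enumerate}
\end{theorem}

\begin{remark}
Let $\alpha<1/2$ and $\eta<1/\alpha-3/2$, and choose $q$ with $\max(2,\eta+3/2)<q<1/\alpha$. Then $\beta_2\in\C^\eta$, and \eqref{eq:Wn} implies $\bW^n\to0$ in the $\alpha$-H\"older rough path metric. This is the last assertion of Theorem \ref{thm:main}. The choice $q=1/\alpha$ shows that Theorem \ref{thm:back}(iii) also fails when equality holds in \eqref{eq:threshold}.
\end{remark}

\begin{proof}
Let $r=2^{-n}$, $\omega=r^{-q}$, $\Omega=r^2\omega$ and $\epsilon=r^{1/2}$. Note that $\Omega\to\infty$. We drop the index $n$ and define
\begin{gather*}
\beta_2(x)=r^{q-3/2}\cos(x/r),\qquad W^1_t=r\sin\omega t,\\
W^2_t=r\Big(\tfrac12\sin(2\omega t)\cos(t/r^2)-\tfrac13\cos(3\omega t)\sin(t/r^2)\Big).
\end{gather*}
We have $|W|\lesssim r$ and $|\dot W|\lesssim r\omega$. The product $W^1\dot W^2$ is a trigonometric polynomial with coefficients $O(r^2\omega)$ and frequencies $k\omega\pm r^{-2}$, where $1\le|k|\le4$. So its integral over any interval is $O(r^2)$ for large $n$. Therefore
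\[
|W_{s,t}|+|\WW_{s,t}|^{1/2}\lesssim r\min(1,\omega|t-s|),
\]
which gives \eqref{eq:Wn}.

(i) We have $u_0(x)=\E\sin X_1$, where $dX=dB+dW^1+\beta_2(X)\,dW^2$ and $X_0=x$. The rescaled process $y_s=(X_{r^2s}-W^1_{r^2s})/r$ solves
\[
dy_s=d\tilde B_s+\epsilon\Re\big(h(s)e^{iy_s}\big)\,ds,
\]
where $\tilde B$ is a Brownian motion and
\[
h(s)=e^{i\sin\Omega s}\big(\cos2\Omega s\cos s+\sin3\Omega s\sin s\big)+O(1/\Omega).
\]
Since $r=\epsilon^2$,
\begin{equation}\label{eq:disp}
X_t-x-B_t-W^1_t=\epsilon^3\Re\int_0^{t\epsilon^{-4}}h\,e^{iy}\,ds .
\end{equation}

For a bounded continuous $f$ and $l\in\{1,2\}$, put $K_lf(s)=\int_s^\infty e^{-l^2(s'-s)/2}f(s')\,ds'$. This function is bounded, and It\^o's formula gives
\begin{equation}\label{eq:corrector}
\int_0^Sf\,e^{ily}\,ds=-\big[K_lf\,e^{ily}\big]_0^S+il\int_0^SK_lf\,e^{ily}\,dy_s .
\end{equation}
Below, errors are measured in the $L^2$-norm of the supremum over $t\le1$, and they are uniform in $x$. Apply \eqref{eq:corrector} with $l=1$ and $f=h$. The boundary term is $O(1)$ and the martingale term is $O(\epsilon^{-2})$. So \eqref{eq:disp} equals
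\[
\frac{\epsilon^4}2\Re\int_0^{t\epsilon^{-4}}i\,K_1h\,\big(\bar h+he^{2iy}\big)\,ds+O(\epsilon).
\]
By \eqref{eq:corrector} with $l=2$ and $f=hK_1h$, the part containing $e^{2iy}$ is $\epsilon^4\,O(1+\epsilon^{-2}+\epsilon^{-3})=O(\epsilon)$.

The remaining integral is deterministic. Averaging $h$ over the fast phase $\Omega s$ gives
\[
h_0(s)=J_2\cos s+iJ_3\sin s=\tfrac{J_2+J_3}2e^{is}+\tfrac{J_2-J_3}2e^{-is},
\]
where $J_2,J_3\in(0,1)$ are the values at $1$ of the Bessel functions of orders $2$ and $3$. Up to $O(1/\Omega)$, the difference $h-h_0$ is a sum of two terms. Each is a mean zero periodic function of $\Omega s$, multiplied by $\cos s$ or $\sin s$. Integration by parts therefore gives
\[
K_1h=K_1h_0+O(1/\Omega),\qquad\int_0^SK_1h_0\,\overline{(h-h_0)}\,ds=O\big((1+S)/\Omega\big).
\]
Since $K_1e^{\pm is}=\frac45(\frac12\pm i)e^{\pm is}$, the mean of $\frac12\Re(iK_1h_0\,\bar h_0)$ over a period is
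\[
\bar v=-\tfrac25J_2J_3 .
\]
We have shown that $X_t-(x+B_t+\bar vt)\to0$, in the above sense. This proves (i).

(ii) Choose $x_n\in2\pi\mathbb Z$ such that the intervals $[x_n-n-2,x_n+n+2]$ are disjoint. Let $\chi_n$ be cutoff functions which equal $1$ on $[x_n-n,x_n+n]$, are supported within distance $1$ of this interval, and are bounded in $C_b^2$. With $\beta_2^n$ from (i), put $\beta_2=\sum_n\chi_n\beta_2^n$. Then $\beta_2\in\C^{q-3/2}$.

The diffusion for $(\beta_2,W^n)$ started at $x_n$ agrees with the one in (i) until it leaves $[x_n-n,x_n+n]$. By the convergence just proved, this happens before time $1$ with probability tending to $0$. So $u^n_0(x_n)\to e^{-1/2}\sin\bar v\ne0$. The solution for $W=0$ vanishes at $(0,x_n)$.
\end{proof}

\section{Appendix}

We prove the commutator estimates used in Lemma \ref{lem:key}. Throughout, $j\ge1$, and $\psi$ is a Schwartz function whose Fourier transform is supported in the same annulus as that of $\varphi_j$. Put
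\begin{equation}\label{eq:weight}
\|\psi\|_{(j)}=\int(1+2^j|z|)\,|\psi(z)|\,dz .
\end{equation}
The weight is submultiplicative. So the usual proof of Bernstein's inequality gives $\|\partial^\kappa\psi\|_{(j)}\lesssim2^{j|\kappa|}\|\psi\|_{(j)}$. Also, $\|\psi*f\|_\infty\lesssim2^{-js}\|\psi\|_{(j)}\|f\|_s$ for every $s$.

\begin{lemma}\label{lem:comm}
Let $1/2<\theta<3/2$ and $-\theta<s\le1/2$. Then, for all $x,y\in\R^d$,
\[
\big|\psi*\big((h-h(y))f\big)(x)\big|\lesssim\|\psi\|_{(j)}\|h\|_\theta\|f\|_s\,2^{-js}\big(2^{-j}+|x-y|\big)^{\theta-1/2}.
\]
The constant is locally uniform in $s$.
\end{lemma}

\begin{proof}
Normalize the three norms to $1$. For a large fixed $n_0$, split $f=\sum_i\Delta_if$ into the ranges $|i-j|\le n_0$, $i<j-n_0$ and $i>j+n_0$.

The first part of $f$ is bounded by $C2^{-js}$. Since $\theta-1/2\in(0,1)$,
\[
|h(x-z)-h(y)|\lesssim(|z|+|x-y|)^{\theta-1/2}\le(1+2^j|z|)\big(2^{-j}+|x-y|\big)^{\theta-1/2}.
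\]
Integration against $|\psi(z)|$ gives the required bound for this part.

In the other two ranges the constant $h(y)$ contributes nothing, because of the Fourier supports. For $i<j-n_0$, only the blocks $\Delta_lh$ with $|l-j|\le n_0$ contribute. Using $s\le1/2$, the contribution is at most a constant times
\[
2^{-j\theta}\sum_{i<j}2^{-is}\le2^{-j\theta}\,2^{j(1/2-s)}\sum_{i\ge0}2^{-i/2}\lesssim2^{-js}\,2^{-j(\theta-1/2)}.
\]
For $i>j+n_0$, only the blocks with $|l-i|\le n_0$ contribute. As $s+\theta>0$, the contribution is at most a constant times $\sum_{i>j}2^{-i(s+\theta)}\lesssim2^{-js}2^{-j\theta}$.
\end{proof}

\begin{corollary}\label{cor:comm}
In the notation of Section \ref{sec:apriori}, let $D_k=(2\iota-1)\beta_k(y)\cdot D$ and $\cL_y=\frac12a(y):D^2$. Put $\delta=2^{-j}+|x-y|$. For $-\eta<s\le1/2$,
\begin{align*}
|\psi*(G_k-D_k)f(x)|&\lesssim\|\psi\|_{(j)}\,2^{j(1-s-\iota)}\,\delta^{\eta-1/2}\,|f|_s,\\
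|\psi*(\cL-\cL_y)f(x)|&\lesssim\|\psi\|_{(j)}\,2^{j(3/2-\iota)}\,\delta^{\zeta-1/2}\,|f|_{1/2}.
\end{align*}
\end{corollary}

\begin{proof}
Let $\iota=1$. The principal parts are
\[
(\beta_k-\beta_k(y))\cdot Df\qquad\text{and}\qquad\tfrac12(a-a(y)):D^2f .
\]
Apply Lemma \ref{lem:comm} to $Df\in\C^s$ with $\theta=\eta$, and to $D^2f\in\C^{-1/2}$ with $\theta=\zeta$. By \eqref{eq:product}, the lower order terms satisfy
\[
\|\gamma_kf\|_{s+\eta-1/2}\lesssim|f|_s,\qquad\|b\cdot Df+cf\|_{\zeta-1}\lesssim|f|_{1/2},
\]
which suffices.

Let $\iota=0$. The principal parts are
\[
-\operatorname{div}\big((\beta_k-\beta_k(y))f\big)\qquad\text{and}\qquad\tfrac12D^2:\big((a-a(y))f\big).
\]
Move the derivatives onto $\psi$, and apply Lemma \ref{lem:comm} to $f$ itself. The lower order terms satisfy
\[
\|\gamma_kf\|_s\lesssim|f|_s,\qquad\|cf-\operatorname{div}(bf)\|_{\zeta-2}\lesssim|f|_{1/2},
\]
which again suffices.
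\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D. Aldous, \emph{Stopping times and tightness}, Ann. Probab. 6 (1978).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BG} I. Bailleul and M. Gubinelli, \emph{Unbounded rough drivers}, Ann. Fac. Sci. Toulouse Math. 26 (2017).

\bibitem{BFLZ} F. Bugini, P. K. Friz, K. L\^e and H. Zhang, \emph{Rough stochastic filtering}, preprint, 2025.

\bibitem{BFS} F. Bugini, P. K. Friz and W. Stannat, \emph{Parameter dependent rough SDEs with applications to rough PDEs}, preprint, 2024.

\bibitem{CMP} P.-\'E. Chaudru de Raynal, S. Menozzi and E. Priola, \emph{Schauder estimates for drifted fractional operators in the supercritical case}, J. Funct. Anal. 278 (2020).

\bibitem{Cl} J. M. C. Clark, \emph{The design of robust approximations to the stochastic differential equations of nonlinear filtering}, in: Communication Systems and Random Process Theory, Sijthoff \& Noordhoff, 1978.

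\bibitem{CDFO} D. Crisan, J. Diehl, P. K. Friz and H. Oberhauser, \emph{Robust filtering: correlated noise and multidimensional observation}, Ann. Appl. Probab. 23 (2013).

\bibitem{Da} A. M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008).

\bibitem{DGHT} A. Deya, M. Gubinelli, M. Hofmanov\'a and S. Tindel, \emph{A priori estimates for rough PDEs with application to rough conservation laws}, J. Funct. Anal. 276 (2019).

\bibitem{DFS} J. Diehl, P. K. Friz and W. Stannat, \emph{Stochastic partial differential equations: a rough path view}, arXiv preprint, 2014; revised version in Ann. Fac. Sci. Toulouse Math. 26 (2017).

\bibitem{DOR} J. Diehl, H. Oberhauser and S. Riedel, \emph{A L\'evy area between Brownian motion and rough paths with applications to robust nonlinear filtering and rough partial differential equations}, Stochastic Process. Appl. 125 (2015).

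\bibitem{FIR} F. Flandoli, E. Issoglio and F. Russo, \emph{Multidimensional stochastic differential equations with distributional drift}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{FH} P. K. Friz and M. Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.

\bibitem{FHL} P. K. Friz, A. Hocquet and K. L\^e, \emph{Rough stochastic differential equations}, arXiv:2106.10340.

\bibitem{FNS} P. K. Friz, T. Nilssen and W. Stannat, \emph{Existence, uniqueness and stability of semi-linear rough partial differential equations}, J. Differential Equations 268 (2020).

\bibitem{GH} L. Galeati and F. A. Harang, \emph{Regularization of multiplicative SDEs through additive noise}, Ann. Appl. Probab. 32 (2022).

\bibitem{GHN} A. Gerasimovi\v cs, A. Hocquet and T. Nilssen, \emph{Non-autonomous rough semilinear PDEs and the multiplicative sewing lemma}, J. Funct. Anal. 281 (2021).

\bibitem{HH} A. Hocquet and M. Hofmanov\'a, \emph{An energy method for rough partial differential equations}, J. Differential Equations 265 (2018).

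\bibitem{JL} K. M. Jansons and G. D. Lythe, \emph{Stochastic Stokes drift}, Phys. Rev. Lett. 81 (1998).

\bibitem{Kr} N. V. Krylov, \emph{Filtering equations for partially observable diffusion processes with Lipschitz continuous coefficients}, arXiv:0908.1935.

\bibitem{Si} L. Silvestre, \emph{On the differentiability of the solution to an equation with drift and fractional diffusion}, Indiana Univ. Math. J. 61 (2012).

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\end{document}
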